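\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry,parskip,paralist,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[thm]{Conjecture}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\dr}{\frac{dr}{r}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\llp}{\lessapprox}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}

\title[Mass on the imaginary axis]{Saito--Kurokawa lifts, Oda's kernel and the mass on the imaginary axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Restriction norm, mass equidistribution, Bergman kernel, Saito--Kurokawa lifts, Heegner points}
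\subjclass[2020]{Primary 11F46, 11F27, Secondary 11F30, 11F50, 58J51}

\begin{document}

\begin{abstract}
We disprove a conjecture of Blomer and Corbett on the equidistribution of the mass of Siegel eigenforms of degree $2$ along the imaginary axis $\{iY\}$. The mean of the restricted masses of the Saito--Kurokawa lifts of weight $k$ is shown to converge as $k\to\infty$. Its limit is the conjectured measure plus an explicit singular measure, carried by the surfaces on which $\det Y$ is rational. Moreover, in every large even weight, any fixed open set receives mass at least $\exp(c\sqrt{\log k}/\log\log k)$ from some lift. So the conjectured asymptotic $4\log k$ for the restriction norm fails too.

We also prove that the mean of the restriction norm over the lifts of a single weight is $4\log k+C+O(k^{-\delta})$. This was known only after a further average over the weight, and with error term $O(1)$.
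\end{abstract}

\maketitle

\section{Introduction}
The restriction problem for automorphic forms asks how the $L^2$-mass of an eigenform is distributed along a fixed submanifold. For elliptic cusp forms the basic example is the vertical geodesic. This paper is about its analogue in degree $2$, the imaginary axis $i\mc P$ of Siegel's upper half-space $\mathbb H_2$, where $\mc P$ is the cone of positive definite $2\times2$ matrices. Let $k$ be even, and let $\mc B_k^*$ be a Hecke basis of the space of Saito--Kurokawa lifts (SK lifts in short) of weight $k$ on $\mathrm{Sp}_4(\z)$. Thus $\#\mc B^*_k=k/6+O(1)$.

Put $\Gamma=\mathrm{PSL}_2(\z)$ and $d^*Y=(\det Y)^{-3/2}dY$. To a Siegel cusp form $F$ of weight $k$ one attaches a measure $\mu_F$ on $\Gamma\backslash\mc P$ and a restriction norm $\mc N(F)$ by
\begin{equation}\label{mudef}
\mu_F(g):=\frac{\pi^3}{270\,\|F\|^2}\int_{\Gamma\backslash\mc P}g(Y)|F(iY)|^2(\det Y)^k\,d^*Y;\qquad \mc N(F):=\frac3\pi\,\mu_F(1).
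\end{equation}
Here $\|F\|$ is the Petersson norm and $\pi^3/270$ is the volume of $\mathrm{Sp}_4(\z)\backslash\mathbb H_2$. The following was put forward by Blomer and Corbett \cite[\S1.2]{BC}.

\begin{conjecture}\label{conj}
As $F$ runs through Hecke eigenforms of even weight $k\to\infty$,
\[
\text{(a)}\quad \mu_F(g)\to\int_{\Gamma\backslash\mc P} g\,d^*Y\ \text{ for each test function } g;\qquad\text{(b)}\quad \mc N(F)\sim4\log k.
\]
\end{conjecture}

The evidence for it comes from averages over all even weights $k\in[K,2K]$. The main theorem of \cite{BC} says that such an average of $\mc N(F)$ over SK lifts equals $4\log K+O(1)$. Felber \cite{Fe} obtained the same main term, with a power saving, for the average over full Hecke bases. Without restriction to a submanifold, the mass of SK lifts equidistributes under GRH, by J\"a\"asaari, Lester and Saha \cite{JLS}. We know of no earlier result on part (a), and of no asymptotic formula for a single weight.

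Our first theorem determines the limit of the measures $\mu_F$ on average. Write $Y=ry$ with $r>0$ and $\det y=1$. Then $y$ runs over a hyperbolic plane $\mc H$, with area measure $dy$. Let $\chi_{-D}$ be the Kronecker symbol $(\frac{-D}{\cdot})$, which need not be primitive.

\begin{thm}\label{thm1}
For every continuous function $g$ of compact support on $\Gamma\backslash\mc P$,
\[
\lim_{k\to\infty}\frac1{\#\mc B_k^*}\sum_{F\in\mc B_k^*}\mu_F(g)=\int_{\Gamma\backslash\mc P}g\,d^*Y+\frac{\pi^2}{15}\sum_{\substack{a,c\ge1\\(a,c)=1}}\frac{\int_{\Gamma\backslash\mc H}g\big(\sqrt{c/a}\;y\big)\,dy}{(ac)^{3/2}L(2,\chi_{-4ac})}.
\]
\end{thm}

So Conjecture~\ref{conj}(a) is false, even on average: each of the surfaces $\det Y=c/a$ carries positive mass in the limit. For individual forms the failure is larger.

\begin{thm}\label{thm2}
There is an absolute constant $c_0>0$ with the following property. Let $g\ge0$ be a non-zero continuous function of compact support on $\Gamma\backslash\mc P$. Then for every large even $k$ there is $F\in\mc B_k^*$ with
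\[
\mu_F(g)\ge\exp\big(c_0\sqrt{\log k}\big/\log\log k\big).
\]
In particular, Conjecture~\ref{conj}(b) is false.
\end{thm}

On the other hand, the singular measure in Theorem~\ref{thm1} has finite total mass, so it should not affect the mean of $\mc N(F)$ to leading order. We confirm this in each weight separately.

\begin{thm}\label{thm3}
There are absolute constants $C\in\R$ and $\delta>0$ such that for large even $k$,
\[
\frac1{\#\mc B_k^*}\sum_{F\in\mc B_k^*}\mc N(F)=4\log k+C+O(k^{-\delta}).
\]
\end{thm}

Summing over $k$ recovers the asymptotic formula of \cite{BC}. By the period formula \cite[Proposition~1]{BC}, Theorem~\ref{thm3} is a Lindel\"of-on-average statement for twisted Koecher--Maass series, for a family of about $k$ lifts in place of $k^2$.

Let us describe the proofs. All three theorems concern the Bergman kernel (BK in short) of the space of SK lifts, composed with a Hecke operator. In section~\ref{geo} we give it an exact geometric side: a sum over pairs of vectors of equal norm in a lattice of signature $(2,3)$, see Proposition~\ref{bk}. This combines Oda's holomorphic theta kernel \cite{Od} with a variant of Nelson's formula \cite[Theorem~5.6]{Ne} for Petersson norms. The principle that the $L^2$-norm of a theta kernel leads to such pairs comes from the work of Khayutin and Steiner \cite{KhS} on sup-norms, where it is used for upper bounds.

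The term attached to a lattice vector concentrates on a hyperbolic $3$-space in $\mathbb H_2$. For most vectors this space meets $i\mc P$ in at most one point. The diagonal pairs then produce $d^*Y$. The other pairs are too numerous to be bounded trivially, and we find cancellation among them by a bilinear argument, with Linnik's basic lemma as the arithmetic input (subsection~\ref{offdiag}). For a thin set of vectors the intersection is a whole surface, and these produce the singular measure (subsection~\ref{scar}). That theta lifts can be large on special cycles was discovered by Rudnick and Sarnak \cite{RS}. An arithmetic anomaly of a different kind, for Eisenstein series restricted to geodesics, was found by Young \cite{Yo}.

Far out in the cusp we use the Fourier expansion and the Petersson formula for Jacobi forms of index $1$ (section~\ref{cusp}). This is how Anamby and Das \cite[\S7]{AD} bound the supremum of the same kernel.

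Some questions remain open.

\begin{inparaenum}[(i)]
\item Does Conjecture~\ref{conj} hold for a set of SK lifts of density one? We suspect that the singular measure is due to the few lifts with a large central value $L(1/2,f\otimes\chi_{-4ac})$, but we have not proved this.

\item Our results say nothing about eigenforms which are not lifts. They are also compatible with the bound $\mc N(F)\ll k^\epsilon$.

\item We have not optimised $\delta$ or computed $C$.
\end{inparaenum}

\section{Notation and setting}\label{prelim}

\begin{inparaenum}[(1)]
\item Throughout, $k$ is large and even, $\ell$ is square-free and at most a small power of $k$, and $\epsilon>0$ is small. We put
\[
\nu=k-3/2,\qquad \eta=k^{-1/2+\epsilon},\qquad r_0=k^{9/20}.
\]
We write $A\lle B$ for $A\ll_\epsilon(\ell k^\epsilon)^{O(1)}B$, the exponent being absolute. A quantity is \emph{negligible} if it is $O_j(k^{-j})$ for every $j$.

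\item $\Lambda$ is the lattice of matrices $B=\left(\begin{smallmatrix}b_1&b_2/2\\b_2/2&b_3\end{smallmatrix}\right)$ with $b_i\in\z$, and $\Lambda^+=\Lambda\cap\mc P$. We put $m(B)=4\det B$, and write $\Gamma_B$ for the stabiliser of $B$.

\item We give $y\in\mc H$ the coordinate $x+iw$ in the upper half-plane, so that
\[
\tr(By)=\big(b_1+b_2x+b_3(x^2+w^2)\big)/w,\qquad dy=\frac{dx\,dw}{w^2},\qquad d^*Y=2\,dy\,\dr .
\]
$\mc F$ is the standard fundamental domain for $\Gamma$. For $B\in\Lambda^+$ one has $\tr(By)=\sqrt{m(B)}\cosh t_B$, where $t_B=\dist(y,y_B)$ and $y_B$ is the Heegner point of $B$.

\item $\varphi\colon\Gamma\backslash\mc H\to[0,1]$ is either the constant $1$ or a fixed Lipschitz function of compact support, and $\vol(\varphi)=\int_{\mc F}\varphi\,dy$. Implied constants may depend on $\varphi$.
\end{inparaenum}

\subsection{Jacobi forms of index \texorpdfstring{$1$}{1}}
A Jacobi cusp form $\phi$ of weight $k$ and index $1$ has coefficients $c_\phi(D)$, indexed by the integers $D>0$ with $D\equiv0,3\bmod4$. We put $c_\phi(D)=0$ for all other rational $D$. With $h_j(\tau)=\sum_{D\equiv-j\,(4)}c_\phi(D)e(D\tau/4)$, let
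\[
\|\phi\|^2=\int_{\mc F}(|h_0|^2+|h_1|^2)(x+iw)\,w^{k-1/2}\,\frac{dx\,dw}{w^2},\qquad\rho_\phi(D)=\frac{\Gamma(\nu)^{1/2}}{(\pi D)^{\nu/2}}\,c_\phi(D).
\]
Let $f$ run over the normalised eigenforms of weight $2k-2$ and level one, with eigenvalues $|\lambda_f(p)|\le2$. The corresponding Jacobi forms $\phi_f$ can be chosen to be an orthonormal basis with real coefficients; we write $\rho_f$ for $\rho_{\phi_f}$. The action of the Hecke operators (\cite[\S\S4--5]{EZ}) gives
\begin{equation}\label{hecke}
\lambda_f(\ell)\rho_f(D)=\sum_{\ell_1\ell_2\ell_3=\ell}\frac{\chi_{-D}(\ell_3)}{\sqrt{\ell_3}}\,\rho_f(D\ell_1^2/\ell_2^2)\qquad(D\equiv0,3\bmod4).
\end{equation}
For $D=4n-j^2$ and $D'=4n'-j'^2$ the Petersson formula (\cite[\S II.2]{GKZ}) reads
\begin{gather}
\Delta(D,D'):=\sum_f\rho_f(D)\rho_f(D')=\delta_{D,D'}+\sqrt2\,\pi i^k\sum_{q\ge1}H_q(D,D')J_\nu\Big(\frac{\pi\sqrt{DD'}}q\Big),\label{pet}\\
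H_q(D,D')=q^{-3/2}e\Big(\frac{jj'}{2q}\Big)\sideset{}{^*}\sum_{x\bmod q}\ \sum_{z\bmod q}e\Big(\frac{x(z^2+jz+n)+\bar xn'+j'z}q\Big).\notag
\end{gather}
The sum over $z$ is a Gauss sum, so $H_q\ll1$. We use $J_\nu\ll\nu^{-1/3}$ (see \cite{La}) for $q\le10\sqrt{DD'}/k$ and $|J_\nu(x)|\le(ex/2\nu)^\nu$ otherwise. This gives
\begin{equation}\label{petbd}
\Delta(D,D')=\delta_{D,D'}+O(k^{-4/3}\sqrt{DD'}).
\end{equation}

\subsection{SK lifts}
The lift of $\phi_f$ and its norm are given by
\begin{equation}\label{sk}
F_f(Z)=\sum_{B\in\Lambda^+}\sum_{d\ge1}d^{k-1}c_{\phi_f}(m(B))e(d\tr BZ),\qquad\|F_f\|^2=\frac{\Gamma(k)L(3/2,f)}{12\,(4\pi)^k},
\end{equation}
see \cite[\S6]{EZ} and \cite{KS}. (The usual Petersson square of $\phi$ is $\frac12\|\phi\|^2$, by \cite[Theorem~5.3]{EZ}.) Put
\begin{gather*}
\Phi_f(Y)=\frac{(4\pi)^{k/2}}{\Gamma(k)^{1/2}}\,r^kF_f(iY),\qquad\mathbb B_\ell(Y)=\sum_f\lambda_f(\ell)\Phi_f(Y)^2,\\
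\mc M_\ell(r_1,r_2;\varphi)=\int_{r_1}^{r_2}\!\!\int_{\mc F}\mathbb B_\ell(ry)\varphi(y)\,dy\,\dr .
\end{gather*}
The function $\Phi_f$ is real. Since $y^{-1}$ is $\Gamma$-equivalent to $y$, the modularity of $F_f$ gives $\Phi_f(r^{-1}y)=\Phi_f(ry)$. By \eqref{mudef} and \eqref{sk},
\begin{equation}\label{muphi}
\mu_{F_f}(g)=\frac{4\pi^3}{45L(3/2,f)}\int_0^\infty\!\!\int_{\mc F}g\,\Phi_f^2\,dy\,\dr,\qquad
\mc N(F_f)=\frac{8\pi^2}{15L(3/2,f)}\int_1^\infty\!\!\int_{\mc F}\Phi_f^2\,dy\,\dr.
\end{equation}

\subsection{Counting lemmas}
Let $\mc C(m,m';R)$ be the number of $\Gamma$-orbits of pairs $B,B'\in\Lambda^+$ with $m(B)=m$, $m(B')=m'$ and $\cosh\dist(y_B,y_{B'})\le1+2R^2$. The disc $\sinh t_B\le R$ has area at most $\pi R^2$. So unfolding gives
\begin{equation}\label{unf}
\int_{\mc F}\#\{(B,B'):m(B)=m,\ m(B')=m',\ \sinh t_B,\sinh t_{B'}\le R\}\,dy\le\pi R^2\,\mc C(m,m';R).
\end{equation}

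\begin{lem}\label{linnik}
For $m,m',R\le k^2$ one has $\mc C(m,m';R)\ll k^\epsilon(m,m')^{1/2}(1+R^2\sqrt{mm'})$. If $m=m'$, the orbits with $B\ne B'$ number $O(k^\epsilon(R^2m)^{3/2})$.
\end{lem}
\begin{proof}
We have $m(xB+x'B')=mx^2+2jxx'+m'x'^2$, where $j=\sqrt{mm'}\cosh\dist(y_B,y_{B'})$ is an integer. There are $O(1+R^2\sqrt{mm'})$ choices for $j$. If $B,B'$ are not proportional, this binary form is non-degenerate. By \cite[Proposition~3.4]{ELMV} it then has $O(k^\epsilon e)$ orbits of embeddings into $(\Lambda,m)$, where $e^2$ is the largest square dividing $(m,2j,m')$. Proportional pairs are coprime multiples of some $B_0$ with $m(B_0)=(m,m')$, and the class number bound applies. If $m=m'$ and $B\neq B'$, then $1\le j-m\le2R^2m$ and $e^2\le2(j-m)$.
\end{proof}

We write $\mathbb E$ for the mean of a periodic function on a lattice.

\begin{lem}\label{count}
Let $\omega$ have period $q$ and $|\omega|\le1$. For $N\ge1$ and $1\le r_1<r_2\le r_0$,
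\begin{align*}
\sum_{\substack{B\in\Lambda^+/\Gamma\\m(B)\le N}}\frac{\varphi(y_B)\omega(m(B))}{|\Gamma_B|}&=\frac{\vol(\varphi)}6N^{3/2}\,\mathbb E\,\omega(m(B))+O(q^3N^{1+\epsilon}),\\
\sum_{\substack{a,c\ge1,\ 4ac\le N\\r_1^2\le c/a\le r_2^2}}\omega(4ac)&=\frac N4\log\frac{r_2}{r_1}\ \mathbb E\,\omega(4ac)+O(q^2r_0\sqrt N).
\end{align*}
\end{lem}
\begin{proof}
Split into classes mod $q$ and apply the Lipschitz principle \cite{Da}. The region $|b_2|\le b_3\le b_1$, $m(B)\le N$ has volume $\frac\pi{18}N^{3/2}$. Its part with $b_3<1$ has volume $O(N)$, and the coordinate projections of the rest have measure $O(N^{1+\epsilon})$. This settles $\varphi=1$. For compactly supported $\varphi$ the entries of $B$ are $O(\sqrt N)$ and $\varphi(y_B)$ has gradient $O(1/|B|)$, so we may compare the sum with the integral directly. The region in the second sum has area $\frac N4\log(r_2/r_1)$ and diameter $O(r_0\sqrt N)$.
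\end{proof}

For every prime $p$, the number of roots of $z^2+bz+N$ mod $p$ is $1+(\frac{b^2-4N}p)$. So the mean of this symbol over $b$ is $\mathbf 1_{p|N}-1/p$. Taking $N=b_1b_3$ and $N=b_1b_3+ac$, we find
\begin{equation}\label{means}
\mathbb E\,\chi_{-m(B)}(\ell)=\prod_{p|\ell}\frac{p-1}{p^2},\qquad\mathbb E\,\chi_{-4ac-m(B)}(\ell)=\prod_{p|\ell}\frac{p-1}{p^3}.
\end{equation}
Our main terms will involve the multiplicative functions of $\ell$ defined by
\[
\alpha(p)=p^{-3/2}+p^{-5/2},\qquad\alpha_N(p)=2p^{-3/2}+\chi_{-4N}(p)p^{-1/2}(1-p^{-3}).
\]

\section{A geometric side for the Bergman kernel of SK lifts}\label{geo}
For $\xi=(a,c,B)\in\z^2\times\Lambda$ put $n=4ac$, $m=m(B)$ and $D(\xi)=n+m$. At the point $Y=ry$, put
\[
u=ar+c/r,\quad\tu=ar-c/r,\quad v=\tr(By),\quad\tv=(v-2b_3w,\ b_2+2b_3x)\in\R^2.
\]
Then $n=u^2-\tu^2$ and $m=v^2-|\tv|^2$. For $D=D(\xi)>0$ we define
\begin{equation}\label{K}
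K_\xi(Y)=\Big(\frac{\sqrt D}{u+iv}\Big)^k,\quad\text{so that}\quad|K_\xi|=\Big(1+\frac{\tu^2+|\tv|^2}D\Big)^{-k/2}.
\end{equation}
Note that $K_\xi$ depends only on the line through $\xi$. Finally let
\[
\Omega_D=\sum_{D(\xi)=D}K_\xi,\qquad\gamma_k=\frac{\Gamma(k)}{4\pi^{3/2}\Gamma(\nu)}=\frac14\Big(\frac k\pi\Big)^{3/2}\big(1+O(1/k)\big).
\]

\subsection{Oda's kernel}
The next lemma is a case of Oda's description \cite{Od} of the lifts of Poincar\'e series. We need the exact constant, so we give a proof, in the manner of \cite{Ko} and \cite{GKZ}.

\begin{lem}\label{oda}
For all $D>0$ one has $\sum_f\rho_f(D)\Phi_f=i^k\gamma_k^{1/2}D^{-3/4}\,\Omega_D$.
\end{lem}
\begin{proof}
We may assume that $D=4n_0-j^2$ with $n_0,j\in\z$, as otherwise both sides vanish. The series
\[
\mc O_D(Z)=\sum_{D(\xi)=D}(c+\tr BZ-a\det Z)^{-k}
\]
converges absolutely on $\mathbb H_2$, and $\Omega_D=D^{k/2}r^k\mc O_D(iY)$. We compute its Fourier coefficient at $T\in\Lambda^+$. Put $M=m(T)$. By the Lipschitz formula, the terms with $a=0$ sum to
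\[
\frac{2(2\pi i)^k}{\Gamma(k)}\sum_{B\in\Lambda^+,\ m(B)=D}\ \sum_{d\ge1}d^{k-1}e(d\tr BZ).
\]
The terms with $a$ and $-a$ agree. For fixed $a\ge1$, we replace $B$ by the negative of its adjugate and get
\[
a^{-k}\sum_{B:\ D/4-\det B\in a\z}\big(\det(Z+B/a)-D/4a^2\big)^{-k}.
\]
For large $\det Y$, expand by the binomial series and apply Siegel's formula \cite{Si}
\[
\sum_{S\in\mathrm{Sym}_2(\z)}\det(Z+S)^{-s}=\frac{(-1)^s(2\pi)^{2s}}{2\sqrt\pi\,\Gamma(s)\Gamma(s-\frac12)}\sum_{T\in\Lambda^+}(\det T)^{s-3/2}e(\tr TZ)
\]
with $s=k,k+1,\dots$. The sum over $s$ is the power series of $J_\nu$, and the coefficient at $T$ is
\[
\frac{(2\pi)^k}{\Gamma(k)}\sqrt2\,\pi\Big(\frac MD\Big)^{\nu/2}\frac{S_a}{a^{3/2}}J_\nu\Big(\frac{\pi\sqrt{DM}}a\Big),\qquad S_a=\sum_{\substack{B\bmod a\mathrm{Sym}_2(\z)\\D/4-\det B\in a\z}}e\Big(\frac{\tr TB}a\Big).
\]
With $b_2=j+2z$, the condition in $S_a$ reads $z^2+jz+n_0\equiv b_1b_3\bmod a$. Detect it by the characters $e(x\,\cdot/q)$, where $a=dq$ and $(x,q)=1$. The sum over $z,b_1,b_3\bmod a$ vanishes unless $T/d\in\Lambda$, and then it is $d^3$ times a sum mod $q$. If $T/d$ has diagonal entries $t_1,t_3$, the sum over $b_1,b_3\bmod q$ equals $q\,e(\bar xt_1t_3/q)$. Hence
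\[
a^{-3/2}S_a=\sum_{d|a,\ T/d\in\Lambda}\sqrt d\,H_{a/d}(D,M/d^2).
\]
By \eqref{pet}, the $T$-th coefficient of $\mc O_D$ is therefore
\[
\frac{2(2\pi i)^k}{\Gamma(k)}\sum_{d:\ T/d\in\Lambda}d^{k-1}\Big(\frac M{d^2D}\Big)^{\nu/2}\Delta(D,M/d^2).
\]
Comparing with \eqref{sk}, we get $\mc O_D=2(2\pi i)^k\Gamma(k)^{-1}\Gamma(\nu)^{1/2}(\pi D)^{-\nu/2}\sum_f\rho_f(D)F_f$. This is the claim.
\end{proof}

\subsection{An exact formula for the inner product}
The function $(2\pi|z|^2-1)e^{-\pi|z|^2}$ on $\R^2$ is the negative of its Fourier transform. A lattice of covolume one in $\R^2$ is isometric to its dual. By Poisson summation, the function therefore sums to zero over any such lattice. In other words,
\[
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi(1/\im\gamma\tau)=1,\qquad\text{where}\quad\psi(x)=2\sum_{j\ge1}(2\pi j^2x-1)e^{-\pi j^2x}.
\]
Inserting this in the inner product and unfolding gives
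\begin{equation}\label{nelson}
\delta_{f,f'}=\sum_DV(D)\rho_f(D)\rho_{f'}(D),\qquad V(D)=\frac1{\Gamma(\nu)}\int_0^\infty\psi\Big(\frac{\pi D}t\Big)t^{\nu-1}e^{-t}dt.
\end{equation}
Poisson summation in $j$ shows that $\psi(x)-1$ and $\psi'(x)$ are $O(e^{-1/x})$ as $x\to0$. Also $\psi,\psi'\ll e^{-x}$ and $\int_0^\infty\psi=\pi/3$. Hence, for every fixed $j$,
\begin{equation}\label{V}
V(0)=1,\qquad|V(D)|+k|V'(D)|\ll_j(1+D/k)^{-j},\qquad\int_0^\infty V(D)\,dD=\frac\nu3.
\end{equation}
Multiply \eqref{nelson} by $\lambda_{f'}(\ell)\Phi_f\Phi_{f'}$ and sum over $f,f'$. By \eqref{hecke} and Lemma~\ref{oda} we arrive at the following formula.

\begin{prop}\label{bk}
With $D'=D\ell_1^2/\ell_2^2$,
\[
\mathbb B_\ell=\gamma_k\sum_{\ell_1\ell_2\ell_3=\ell}\ \sum_D\frac{V(D)\chi_{-D}(\ell_3)}{\sqrt{\ell_3}\,(DD')^{3/4}}\ \Omega_D\overline{\Omega_{D'}}.
\]
\end{prop}

\section{Contribution from the region \texorpdfstring{$r\ge r_0$}{r>r0}}\label{cusp}
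Here we use the Fourier expansion. Write $M=m(T)$ and $M'=m(T')$. By \eqref{sk},
\[
\Phi_f=\sum_{B\in\Lambda^+}\sum_{d\ge1}\sqrt d\,\rho_f(m(B))W_{dB},\qquad W_T(Y)=\frac{(2\pi r\sqrt M)^ke^{-2\pi\tr TY}}{(\pi M)^{3/4}\sqrt{\Gamma(k)\Gamma(\nu)}}.
\]
Let $G(x)=\Gamma(2k-1)^{-1}\int_x^\infty t^{2k-2}e^{-t}dt$. From $\int_{\mc H}e^{-t\cosh t_B}dy=2\pi e^{-t}/t$ and the duplication formula we get
\[
\mc W(T,T'):=\int_{r_0}^\infty\!\!\int_{\mc H}W_TW_{T'}\,dy\,\dr=\frac{\nu}{2\pi(MM')^{3/4}}\Big(\frac{4\sqrt{MM'}}{m(T+T')}\Big)^kG\big(2\pi r_0\sqrt{m(T+T')}\big).
\]
Unfolding, with $m=m(B)$ and $m'=m(B')$, we obtain
\begin{equation}\label{fe}
\mc M_\ell(r_0,\infty;1)=\sum_{\ell_1\ell_2\ell_3=\ell}\ \sum_{(B,B')\bmod\Gamma}\ \sum_{d,d'}\frac{\chi_{-m}(\ell_3)\sqrt{dd'}}{\sqrt{\ell_3}\,|\Gamma_B\cap\Gamma_{B'}|}\Delta\Big(\frac{m\ell_1^2}{\ell_2^2},m'\Big)\mc W(dB,d'B').
\end{equation}
The same formula with $1$ in place of $r_0$ gives the crude bound
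\begin{equation}\label{crude}
\mc M_1(1,\infty;1)\ll k^{O(1)}.
\end{equation}
Now $m(T+T')=M+M'+2\sqrt{MM'}\cosh\dist(y_T,y_{T'})$. So $\mc W\le k(MM')^{-3/4}$, and up to a negligible error we may assume that $T=dB$ and $T'=d'B'$ satisfy
\[
M\le k^{11/10},\qquad|M'-M|\le\eta M,\qquad\cosh\dist(y_T,y_{T'})\le1+2\eta^2.
\]

\subsection{The error terms}
We insert \eqref{petbd} in \eqref{fe}. By Lemma~\ref{linnik} applied to $(T,T')$, its error term contributes
\[
\lle\sum_{M\le k^{11/10}}\ \sum_{|M'-M|\le\eta M}k^{-4/3}M\cdot kM^{-3/2}\cdot k^{1/10}(M,M')^{1/2}\lle k^{11/12}.
\]
In the remaining terms $m(\ell_1B)=m(\ell_2B')$. Hence $|d'\ell_1-d\ell_2|\le\eta d\ell_2$, and each term is $\lle km^{-3/2}d^{-2}$. By the second part of Lemma~\ref{linnik}, those with $\ell_1B\ne\ell_2B'$ contribute
\[
\lle\sum_{d^2m\le k^{11/10}}(m/k)^{3/2}(1+\eta d)\,km^{-3/2}d^{-2}\lle k^{3/5}.
\]
Those with $\ell_1B=\ell_2B'$ and $d'\ell_1\ne d\ell_2$ contribute $\lle\sum m^{1/2}\cdot\eta d\cdot km^{-3/2}d^{-2}\lle k^{1/2}$.

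\subsection{The main term}
We are left with $(B,B')=(\ell_2B_0,\ell_1B_0)$ and $(d,d')=(\ell_1d_0,\ell_2d_0)$. Dropping the subscript $0$, these terms give
\begin{equation}\label{femain}
\frac\nu{2\pi}\sum_{\ell_1\ell_2\ell_3=\ell}\frac1{(\ell_1\ell_2)^{5/2}\sqrt{\ell_3}}\sum_{d\ge1}\frac1{d^2}\sum_{B\in\Lambda^+/\Gamma}\frac{\chi_{-m}(\ell_3)}{|\Gamma_B|\,m^{3/2}}\,G(4\pi r_0\ell_1\ell_2d\sqrt m).
\end{equation}
By Lemma~\ref{count} and partial summation, there is $\beta_0(\ell_3)\ll\ell^3$ such that for all $N>0$,
\[
\sum_{m(B)\le N}\frac{\chi_{-m}(\ell_3)}{|\Gamma_B|\,m^{3/2}}=\frac\pi{12}\,\mathbb E\chi_{-m(B)}(\ell_3)\log N+\beta_0(\ell_3)+O(\ell^3N^{-1/3}).
\]
The inner sum in \eqref{femain} is the mean of this at $N=(t/4\pi r_0\ell_1\ell_2d)^2$ against the density $t^{2k-2}e^{-t}/\Gamma(2k-1)$. It therefore equals
\[
\frac\pi6\,\mathbb E\chi_{-m(B)}(\ell_3)\log\frac k{2\pi r_0\ell_1\ell_2d}+\beta_0(\ell_3)+O\big(\ell^4(r_0d/k)^{2/3}\big).
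\]
We sum over $d$, and use \eqref{means} together with $2p^{-5/2}+p^{-1/2}(p-1)p^{-2}=\alpha(p)$. The outcome of this section is as follows.

\begin{prop}\label{cuspprop}
There are numbers $\beta_1(\ell)$, independent of $k$, such that
\[
\mc M_\ell(r_0,\infty;1)-\frac{\pi^2}{72}\,k\Big(\alpha(\ell)\log\frac k{r_0}+\beta_1(\ell)\Big)\lle k^{11/12}.
\]
\end{prop}

\section{Contribution from the region \texorpdfstring{$1\le r\le r_0$}{1<r<r0}}\label{bulk}
Let $1\le r_1<r_2\le r_0$. In this section $\langle\,,\rangle$ and $\|\cdot\|$ refer to the measure $\varphi\,dy\,dr/r$ on $[r_1,r_2]\times\mc F$. Put $P=k^\kappa$, where the small absolute constant $\kappa$ will be chosen at the end, and assume that $\ell k^{2\epsilon}\le P^{1/2}$.

We integrate the formula of Proposition~\ref{bk}. Lemma~\ref{oda} gives $\gamma_kD^{-3/2}|\Omega_D|^2\le\Delta(D,D)\,\mathbb B_1$. So by \eqref{V} and \eqref{crude} we may assume that $D\le k^{1+\epsilon}$. For a set $\mc S$ of vectors, let $\Omega_D^{\mc S}$ be the part of $\Omega_D$ coming from $\mc S$, and put
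\[
\mc E(\mc S)=k^{1/2}\sum_{D\le\ell^2k^{1+\epsilon}}D^{-3/2}\,\|\Omega_D^{\mc S}\|^2.
\]
Then $\mc E^{1/2}$ is subadditive on disjoint unions. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\text{the pairs }(\xi,\xi')\in\mc S\times\mc S'\text{ contribute }\lle k\sqrt{\mc E(\mc S)\mc E(\mc S')}\text{ to }\mc M_\ell(r_1,r_2;\varphi).
\end{equation}
We call $\xi$ \emph{generic} if $n,m\ge k/P$, and \emph{singular} if $B=0$ and $D\le k^{1/4}$. When $n>0$ we put $s=\log(r\sqrt{a/c})$, so that $|u|=\sqrt n\cosh s$ and $|\tu|=\sqrt n\,|\sinh s|$. When $m>0$ we have likewise $|v|=\sqrt m\cosh t$ and $|\tv|=\sqrt m\sinh t$, where $t=t_{\pm B}$.

There are $(jkw)^{O(1)}$ vectors with $D(\xi)=D$ and $\tu^2+|\tv|^2\le jD$, for $j\ge1$. Also $2|b_3|w\le|v|+|\tv|$. So by \eqref{K}, as long as $b_3\ne0$ or $w\le k$, the vectors with $\tu^2+|\tv|^2\ge\eta^2D/4$ are negligible in total. In these cases we may therefore assume that
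\begin{equation}\label{tube}
|\tu|,\ |\tv|\le\eta\sqrt D\lle1.
\end{equation}

\subsection{Upper bounds}
We first show that only the generic and the singular vectors matter. The Lipschitz formula gives, for real $x\neq0$ and $\theta$,
\begin{equation}\label{lip}
\Big|\sum_{b\in\z}\Big(1+\frac{2\pi i(b+\theta)}x\Big)^{-k}\Big|\le\mc L(|x|),\qquad\mc L(x):=\sum_{d\ge1}\frac{(dx)^ke^{-dx}}{d\,\Gamma(k)}.
\end{equation}
The density $t^{k-1}e^{-t}/\Gamma(k)$ is unimodal and $O(k^{-1/2})$, so $\mc L(x)\ll1+x/\sqrt k$. Moreover $\int_X^{2X}\mc L(x)\,dx/x\le\sup_t\sum_{t/2X\le d\le t/X}d^{-1}\ll1$. Thus
\begin{equation}\label{Lbd}
\int_X^{2X}\mc L(x)^2\,\frac{dx}x\ll1+\frac X{\sqrt k},\qquad\text{and}\quad\mc L(x)\ll e^{-x/4}\ \text{ for }x\ge4k.
\end{equation}

\subsubsection{$a=0$:}
Here $B$ is definite, and by \eqref{lip} the sum over $c$ is at most $(\cosh t)^{-k}\mc L(2\pi r|v|)$. We may assume that $\sinh t\le\eta$, so that $|v|\asymp\sqrt D$. Integrate over $r$ by \eqref{Lbd} and Cauchy--Schwarz, and then over $y$ by \eqref{unf} and Lemma~\ref{linnik}. This gives
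\[
\|\Omega_D^{\mc S}\|^2\lle(1+r_0\sqrt{D/k})\,\sqrt D/k,\qquad\mc E(\mc S)\lle k^{-1/20}.
\]

\subsubsection{$b_3=0$, $B\ne0$:}
Here $n=D+b_2^2$ and $|\tv|\ge1/(2w)$. So the range $w\le1/(\eta\sqrt D)$ is negligible. In the other range, \eqref{lip} bounds the sum over $b_1$ by $(\sqrt D/|u|)^k(1+\mc L(2\pi w|u|))$. By \eqref{Lbd}, the integral of $(1+\mc L(2\pi w|u|))^2$ over this part of $\mc F$ is $\lle|u|/\sqrt k$. Minkowski's inequality now gives
\[
\|\Omega_D^{\mc S}\|\lle\sum_{b_2}\ \sum_{4ac=D+b_2^2}\Big(\sqrt{D/k}\int_\R\Big(\frac D{n\cosh^2s}\Big)^{k-1/2}ds\Big)^{1/2}\lle\frac{D^{1/4}}{\sqrt k}.
\]
Hence $\mc E(\mc S)\lle k^{-1/2}$.

\subsubsection{$B=0$:}
Here $K_\xi=(\cosh s)^{-k}$, so $\|\Omega_D^{\mc S}\|^2\ll D^\epsilon k^{-1/2}$. Thus $\mc E\ll1$ for the singular vectors, and $\mc E\lle k^{-1/8}$ for the others.

\subsubsection{$ab_3\ne0$, $\min(n,m)\le0$:}
We use \eqref{tube}. If $n\le0$, then $|u|\le|\tu|$, so $|a|r$ and $|c|/r$ are at most $\eta\sqrt D$. Hence $D\ge\eta^{-2}$, and there are $\lle1$ pairs $(a,c)$ in all. Each of them fixes $m\ge D$, and $\sinh t\le\eta$. So $\|\Omega_D^{\mc S}\|^2\lle k^{-1/2}$ by \eqref{unf} and Lemma~\ref{linnik}.

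If $m\le0$, then $|v|\le|\tv|$ and $|b_3|w\le\eta\sqrt D$. Hence $D\gg\eta^{-2}$, and there are $\lle1$ matrices $B$ in all. Each of them fixes $n\ge D$, and $|s|\le\eta$. Again $\|\Omega_D^{\mc S}\|^2\lle k^{-1/2}$. In both cases $\mc E(\mc S)\lle k^{-1/2}$.

\subsubsection{$n,m>0$:}
We may take $a,c>0$. Suppose that $(a,c,r)$ is given, with $n\ge N$ and $|\tu|\le E$. Then
\begin{equation}\label{partner}
\#\{(a',c'):n'\ge N,\ |n'-n|\le H,\ |\tu'|\le E\}\ll(1+E)^2\big(r_0+H/\sqrt N\big).
\end{equation}
Indeed $|u'-u|\le H/\sqrt N+E$ and $2a'r=u'+\tu'$. This leaves $O(1+(H/\sqrt N+E)/r)$ choices for $a'$, and then $O(1+Er)$ choices for $c'$.

Let $\mc S$ be any set of vectors with $N\le n<2N$ and $M\le m<2M$, and put $E=2\eta\sqrt{N+M}$. We bound $|K_\xi|$ by $1$ on \eqref{tube} and sort the pairs $\xi,\xi'$ by $h=n-n'=m'-m$. The triples $(a,c,r)$ have total measure $\lle E\sqrt N$. For fixed $h$, the triples $(B,B',y)$ have measure $\lle E^2M^{-1}\sum_m(m,h)^{1/2}$, by \eqref{unf} and Lemma~\ref{linnik}. This is $\lle E^2$ if $h\neq0$ and $\lle E^2\sqrt M$ if $h=0$. We count $(a',c')$ by the divisor bound if $h=0$, and by \eqref{partner} with $H=\min(M,N)$ otherwise. The result is
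\[
\mc E(\mc S)\lle\frac{k^{1/2}E^3\sqrt N}{(N+M)^{3/2}}\big(\sqrt M+r_0\big)\lle\frac{\sqrt{NM}}k+k^{-1/20}.
\]

These five cases cover all vectors. They show that $\mc E\lle1$ for the generic and the singular vectors, and $\mc E\lle P^{-1/2}$ for the rest. The relation $\ell_1^2D=\ell_2^2D'$ cannot hold between a generic and a singular vector. So by \eqref{cs}, up to an error $\lle kP^{-1/4}$, we need only consider pairs of singular vectors and pairs of generic vectors.

\subsection{The singular vectors}\label{scar}
We take $a,c,a',c'>0$, at the cost of a factor $4$. If $c/a\ne c'/a'$, then the logarithms of these ratios differ by $\gg k^{-1/4}$, and $\langle K_\xi,K_{\xi'}\rangle$ is negligible. Otherwise $\xi=\ell_2j(a_0,c_0,0)$ and $\xi'=\ell_1j(a_0,c_0,0)$ with $j\ge1$ and $(a_0,c_0)=1$. In that case $\langle K_\xi,K_{\xi'}\rangle=\vol(\varphi)\sqrt{\pi/k}\,\mc J_k(a_0,c_0)$, where
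\[
\mc J_k(a,c):=\sqrt{k/\pi}\int_{r_1}^{r_2}\cosh\big(\log(r\sqrt{a/c})\big)^{-2k}\,\dr\ll1.
\]
We use $V(D)=1+O(D/k)$ and then drop the conditions $D,D'\le k^{1/4}$, with an error $\lle k^{7/8}$. The sum over $j$ and the $\ell_i$ is
\[
\sum_{\ell_1\ell_2\ell_3=\ell}\frac{\chi_{-4a_0c_0}(\ell_3)}{(\ell_1\ell_2)^{3/2}\sqrt{\ell_3}}\sum_{(j,\ell_3)=1}j^{-3}=\zeta(3)\,\alpha_{a_0c_0}(\ell).
\]
So the singular vectors give
\begin{equation}\label{singmain}
\frac{\zeta(3)}{8\pi}\,k\vol(\varphi)\sum_{(a,c)=1}\frac{\alpha_{ac}(\ell)}{(ac)^{3/2}}\,\mc J_k(a,c).
\end{equation}

\subsection{The generic vectors -- diagonal}
From now on $A\llp B$ means $A\ll P^{O(1)}B$, with an absolute exponent. We fix $\ell_1,\ell_2,\ell_3$, and again take $a,c,a',c'>0$ at the cost of a factor $4$. Define $\theta\in(-\frac\pi2,\frac\pi2)$ by $\sqrt n\pm i\sqrt m=\sqrt De^{i\theta}$, the sign being that of the definite matrix $B$. Then $u+iv=\sqrt D(\cos\theta\cosh s+i\sin\theta\cosh t)$. By \eqref{tube} we may assume that $|s|,t\le Pk^{-1/2}$. In this range
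\begin{equation}\label{gauss}
K_\xi=e^{-ik\theta}\exp\big(-\tfrac k2s^2e^{-i\theta}\cos\theta\big)\exp\big(-\tfrac k2t^2\,ie^{-i\theta}\sin\theta\big)+O(P^4/k),
\end{equation}
and each factor has modulus at most $1$.

The diagonal pairs are those with $(\xi,\xi')=(\ell_2\xi_0,\ell_1\xi_0)$. Write $\xi_0=(a,c,\pm B)$ with $B\in\Lambda^+$, and unfold the sum over $B$. By \eqref{gauss},
\[
\int_0^\infty\!\!\int_{\mc H}|K_{\xi_0}|^2\varphi\,dy\,\dr=\Big(\frac\pi k\Big)^{3/2}\frac{(n+m)^{3/2}}{\sqrt n\,m}\big(\varphi(y_B)+O(P^{O(1)}k^{-1/2})\big).
\]
Each pair $(a,c)$ contributes $\llp1$ to $\mc M_\ell$. We may replace the condition $r_1\le r\le r_2$ by $r_1^2\le c/a\le r_2^2$, unless $c/a=r_i^2(1+O(Pk^{-1/2}))$ for $i=1$ or $2$. In that case $a\llp\sqrt k/r_i$, and each $a$ allows $\llp r_i$ values of $c$. So there are $\llp k^{1/2}$ exceptional pairs. Up to an error $\llp k^{1/2}$, the diagonal is thus
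\[
\frac2{(\ell_1\ell_2)^{3/2}\sqrt{\ell_3}}\sum_{r_1^2\le c/a\le r_2^2}\ \sum_{B\in\Lambda^+/\Gamma}\frac{\varphi(y_B)\,\chi_{-n-m}(\ell_3)\,V(\ell_2^2(n+m))}{|\Gamma_B|\sqrt n\,m},
\]
where $n,m\ge kP^{-1}\min(\ell_1,\ell_2)^{-2}$.

Split $n$ and $m$ into classes mod $8\ell_3$. Lemma~\ref{count} and partial summation replace the two sums by integrals against $\frac14\log(r_2/r_1)\,dn$ and $\frac14\vol(\varphi)\sqrt m\,dm$, and the character by its mean \eqref{means}. The error is $\llp r_0\sqrt k=k^{19/20}$. Extending the integrals down to $0$ costs $\lle kP^{-1/2}$. By \eqref{V},
\[
\int_0^\infty\!\!\int_0^\infty\frac{V(\ell_2^2(n+m))}{\sqrt{nm}}\,dn\,dm=\frac{\pi\nu}{3\ell_2^2}.
\]
We now sum over the $\ell_i$, using $p^{-3/2}+p^{-7/2}+p^{-1/2}(p-1)p^{-3}=\alpha(p)$. The diagonal gives
\begin{equation}\label{diagmain}
\frac\pi{24}\,k\vol(\varphi)\,\alpha(\ell)\log\frac{r_2}{r_1}.
\end{equation}

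\subsection{The generic vectors -- off-diagonal}\label{offdiag}
We show that the other generic pairs contribute $\llp k^{19/20}$. Rename $\ell_1\xi$ and $\ell_2\xi'$ as $\xi$ and $\xi'$. Then $\xi\ne\xi'$ and
\[
h:=n-n'=m'-m.
\]
By the decay of $V$ we may replace the truncation of $D$ by $n,m,n',m'\le kP$. These four numbers are also at least $k/P$. Fix the signs of $B,B'$ and the classes of $n,m$ mod $8\ell$. Then the character is constant, and the weight $\gamma_kV(D)(DD')^{-3/4}$ of Proposition~\ref{bk} is a function of $n+m$ which is $\llp1$ and has derivative $\llp1/k$. For fixed $h\neq0$, each summation condition involves only $(a,c,a',c')$ or only $(B,B')$.

Let $A_h(n)$ be the measure of the set of $(a,c,a',c',r)$ with given $n,h$ and $|s|,|s'|\le Pk^{-1/2}$. Let $C_h(m)$ be the measure of the set of $(B,B',y)$ with given $m,h$ and $t,t'\le Pk^{-1/2}$. The divisor bound, \eqref{partner}, \eqref{unf} and Lemma~\ref{linnik} give
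\begin{equation}\label{AC}
A_h(n)\llp k^{-1/2},\qquad\sum_{|h|\le H}\sum_nA_h(n)\llp k^{19/20}+H,\qquad C_h(m)\llp\frac{(m,h)^{1/2}}k.
\end{equation}
In particular, for $h\ne0$ and any interval $I$,
\begin{equation}\label{Cbd}
\sum_{m\in I}C_h(m)\llp\frac{|I|+k^{1/2}}k,\qquad\sum_mC_h(m)^2\llp\frac1k.
\end{equation}
So the trivial bound $\sum_{h,n,m}A_h(n)C_h(m)$ is $\llp k$, and the error term in \eqref{gauss} may be ignored. Put $Q=k^{1/12}$.

\subsubsection{Small shifts:}
The terms with $0<|h|\le k/Q$ contribute $\llp k^{19/20}$, by \eqref{AC} and \eqref{Cbd}.

Let $h=0$. The triples $(B,B',y)$ with $B'\ne\pm B$ have total measure $\llp1$, by the second part of Lemma~\ref{linnik}. They contribute $\llp k^{1/2}$. Suppose next that $(a,c)\ne(a',c')$. Then $a\ne a'$, and $|a-a'|r$ and $|c-c'|/r$ are $\llp1$. So $r$, $|a-a'|$ and $|c-c'|$ are all $\llp1$. Also $a\llp k^{1/2}$, and $c$ is determined by $c(a-a')=a'(c'-c)$. These tuples $(a,c,a',c',r)$ therefore have total measure $\llp1$, and they too contribute $\llp k^{1/2}$.

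It remains to treat the terms with $|h|>k/Q$, and the terms $\xi'=(a,c,-B)$ with $h=0$.

\subsubsection{The phase:}
For fixed $h$, the angles $\theta,\theta'$ are functions of $(n,m)$ on a rectangle. With $D=n+m$ one computes $\partial_n\partial_m\theta=-\cot(2\theta)/2D^2$, and likewise for $\theta'$. So the phase $\Theta=k(\theta-\theta')$ satisfies
\[
\partial_n\partial_m\Theta=\frac{k\sin2(\theta-\theta')}{2D^2\sin2\theta\sin2\theta'}.
\]
Furthermore
\[
\sin2(\theta-\theta')\sin2(\theta+\theta')=\sin^22\theta-\sin^22\theta'=4h(m-n+h)/D^2.
\]
When $h=0$ and $\theta'=-\theta$, we use instead $|\cot2\theta|\ge|m-n|/D$. In both cases
\begin{equation}\label{mixed}
\frac{|m-n+h|}{Qk^2}\llp|\partial_n\partial_m\Theta|\llp\frac1k.
\end{equation}

Cut the rectangle into a grid of boxes $I\times I'$ with sides at most $k/Q$, using $\llp Q$ intervals in each direction. Discard the boxes which contain a point with $|m-n+h|\le k/Q$. For given $h$ and $n$ they confine $m$ to an interval of length $O(k/Q)$. So they contribute $\llp k/Q$, by \eqref{AC} and \eqref{Cbd}.

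On each other box we freeze the weight, and we freeze $\theta,\theta'$ in the two Gaussian factors of \eqref{gauss}. This changes each integrand by $\llp1/Q$, and so costs $\llp k/Q$ in all. The integrals over $r$ and $y$ now separate. The box contributes a factor $\llp1$ times
\[
S=\sum_{n\in I}\sum_{m\in I'}x_nz_me^{-i\Theta(n,m)},\qquad|x_n|\le A_h(n),\quad|z_m|\le C_h(m).
\]

\subsubsection{The bilinear form:}
Let $n_1\ne n_2$ lie in $I$, and put $\vartheta(m)=\Theta(n_1,m)-\Theta(n_2,m)$. By \eqref{mixed}, $\partial_n\partial_m\Theta$ has constant sign on the box, and
\[
\frac{|n_1-n_2|}{Q^2k}\llp|\vartheta'(m)|\llp\frac1Q.
\]
Thus $|\vartheta'|\le1$ if $\kappa$ is small. Since $\vartheta''$ is an algebraic function of bounded degree, $I'$ splits into $O(1)$ intervals on which $\vartheta'$ is monotone. The Kusmin--Landau inequality (\cite[Chapter~8]{IK}) gives $\sum_{m\in I'}e^{-i\vartheta(m)}\llp Q^2k/|n_1-n_2|$. By Cauchy--Schwarz in $m$,
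\[
S\llp Qk^{1/2}\,\|x\|_2\|z\|_2.
\]
The sum over the boxes is therefore $\llp Q^2k^{1/2}\|A_h\|_2\|C_h\|_2$. For $h=0$ this is $\llp Q^2k^{1/2}$, by \eqref{AC}. By \eqref{AC} and \eqref{Cbd}, the sum over $h\ne0$ is
\[
\llp Q^2\sum_h\|A_h\|_2\llp Q^2\Big(k\cdot k^{-1/2}\sum_{h,n}A_h(n)\Big)^{1/2}\llp Q^2k^{3/4}=k^{11/12}.
\]
This proves the bound claimed at the start of the subsection.

\subsection{The final formula}
The main terms are \eqref{singmain} and \eqref{diagmain}, and the errors add up to
\[
\ll(\ell k^\epsilon)^{O(1)}kP^{-1/4}+P^{O(1)}k^{19/20}.
\]
We first fix $\kappa$ small, and then take $\epsilon$ and $\delta$ small in terms of $\kappa$. We have proved the following.

\begin{prop}\label{bulkprop}
There is an absolute $\delta>0$ such that, uniformly for square-free $\ell\le k^\delta$ and $1\le r_1<r_2\le r_0$,
\[
\mc M_\ell(r_1,r_2;\varphi)=k\vol(\varphi)\Big(\frac\pi{24}\,\alpha(\ell)\log\frac{r_2}{r_1}+\frac{\zeta(3)}{8\pi}\sum_{(a,c)=1}\frac{\alpha_{ac}(\ell)}{(ac)^{3/2}}\,\mc J_k(a,c)\Big)+O(k^{1-\delta}).
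\]
\end{prop}

\section{Proofs of the main results}
The factor $L(3/2,f)$ in \eqref{muphi} is handled by the expansion
\begin{equation}\label{invL}
\frac1{L(3/2,f)}=\sum_\ell b(\ell)\lambda_f(\ell),\qquad b(\ell)=\frac{\mu(\ell)}{\ell^{3/2}}\prod_{p\nmid\ell}(1+p^{-3}),
\end{equation}
where $\mu$ is the M\"obius function. Comparing Euler factors, we find
\begin{equation}\label{euler}
\sum_\ell b(\ell)\alpha(\ell)=\frac1{\zeta(4)},\qquad\sum_\ell b(\ell)\alpha_N(\ell)=\frac1{\zeta(3)L(2,\chi_{-4N})}.
\end{equation}
For $\ell$ of any size, Deligne's bound gives
\begin{equation}\label{deligne}
\mc M_\ell(r_1,r_2;\varphi)\ll\ell^\epsilon\mc M_1(r_1,r_2;\varphi).
\end{equation}

\subsection{Proof of Theorem~\ref{thm1}}
First let $g=\mathbf 1_{[r_1,r_2]}(r)\varphi(y)$ with fixed $1\le r_1<r_2$. As $k\to\infty$, $\mc J_k(a,c)$ tends to a limit $\mc J(a,c)$. It is $1$, $\frac12$ or $0$ according as $\sqrt{c/a}$ lies inside $[r_1,r_2]$, at an endpoint, or outside. We insert \eqref{invL} in \eqref{muphi}. By \eqref{deligne} we may pass to the limit termwise in $\ell$. Proposition~\ref{bulkprop} and \eqref{euler} then show that the mean of $\mu_F(g)$ tends to
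\[
6\cdot\frac{4\pi^3}{45}\vol(\varphi)\Big(\frac{\pi}{24\,\zeta(4)}\log\frac{r_2}{r_1}+\frac1{8\pi}\sum_{(a,c)=1}\frac{\mc J(a,c)}{(ac)^{3/2}L(2,\chi_{-4ac})}\Big).
\]
The first term is $2\vol(\varphi)\log(r_2/r_1)=\int g\,d^*Y$, and the constant in the second is $\pi^2/15$. By the symmetry $r\mapsto1/r$, the formula holds for all $0<r_1<r_2$. When $r_1^2$ and $r_2^2$ are irrational it is the assertion of the theorem. Every continuous $g$ of compact support is a uniform limit of linear combinations of such functions, supported in a fixed compact set. The theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm2}}
By symmetry we may assume that $g\gg\mathbf 1_{[r_1,r_2]}\varphi$ for some $1\le r_1<r_2$ and some $\varphi\ne0$. Fix coprime $a_0,c_1\ge1$ with $r_1^2<c_1/a_0<r_2^2$, and put $\chi=\chi_{-4a_0c_1}$. In the spirit of the resonance method \cite{So}, we weight $f$ by
\[
\mc R(f)=\prod_{p\le z}\big(1+\tfrac12\chi(p)\lambda_f(p)\big)\ge0,\qquad z=\tfrac\delta2\log k.
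\]
Expanding the product gives only square-free $\ell\le4^z\le k^\delta$, so Proposition~\ref{bulkprop} applies. Its error terms add up to $O(2^{\pi(z)}k^{1-\delta})=o(k)$. Its main terms become non-negative multiples of $\prod_{p\le z}(1+\frac12\chi(p)\alpha(p))$ and $\prod_{p\le z}(1+\frac12\chi(p)\alpha_{ac}(p))$. These products are positive, since $|\alpha(p)|,|\alpha_N(p)|<2$. We keep only the term $(a_0,c_1)$. As $L(3/2,f)\asymp1$, we get
\[
\sum_f\mc R(f)\mu_{F_f}(g)\gg_gk\prod_{p\le z}\big(1+\tfrac12\chi(p)\alpha_{a_0c_1}(p)\big)=k\exp\Big((1+o(1))\frac{\sqrt z}{\log z}\Big).
\]
On the other hand, the classical Petersson formula (\cite[Chapter~14]{IK}) gives
\[
\frac{2\pi^2}{2k-3}\sum_f\frac{\lambda_f(\ell)}{L(1,\mathrm{sym}^2f)}=\delta_{\ell,1}+O(2^{-k})\qquad(\ell\le k).
\]
With the standard bound $L(1,\mathrm{sym}^2f)\ll(\log k)^3$, this shows that $\sum_f\mc R(f)\ll k(\log k)^3$. Dividing the two estimates proves the lower bound. The last assertion follows since $\mc N(F)\gg_g\mu_F(g)$. \qed

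\subsection{Proof of Theorem~\ref{thm3}}
Take $\varphi=1$ and $[r_1,r_2]=[1,r_0]$ in Proposition~\ref{bulkprop}. For $ac\le k^{1/4}$, the quantity $\mc J_k(a,c)$ is within $O(1/k)$ of $1$, $\frac12$ or $0$, according as $c>a$, $c=a$ or $c<a$. The terms with $ac>k^{1/4}$ contribute $\lle k^{7/8}$. We add Proposition~\ref{cuspprop} and decrease $\delta$ if necessary. Since $\vol(1)=\pi/3$, the terms with $\log r_0$ cancel, and
\begin{equation}\label{total}
\mc M_\ell(1,\infty;1)=\frac{\pi^2}{72}\,k\big(\alpha(\ell)\log k+\beta(\ell)\big)+O(k^{1-\delta})\qquad(\ell\le k^\delta),
\end{equation}
with $\beta(\ell)$ independent of $k$. Applying \eqref{total} and \eqref{deligne} with a weight $k\asymp\ell^{1/\delta}$ shows that $\beta(\ell)\ll\ell^\epsilon$.

Now insert \eqref{invL} in \eqref{muphi}. We use \eqref{total} for $\ell\le k^\delta$ and \eqref{deligne} for $\ell>k^\delta$. By \eqref{euler},
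\[
\sum_{F\in\mc B_k^*}\mc N(F)=\frac{8\pi^2}{15}\cdot\frac{\pi^2}{72}\,k\Big(\frac{\log k}{\zeta(4)}+\sum_\ell b(\ell)\beta(\ell)\Big)+O(k^{1-\delta/3}).
\]
The coefficient of $k\log k$ is $2/3$. Dividing by $\#\mc B_k^*=k/6+O(1)$ completes the proof. \qed

\end{document}
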